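\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbb I}
\newcommand{\sh}{\mathrm{sharp}}

\title{Convex Identified Sets in Discrete Games of Complete Information:\\ Unknown Scale and Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{koh} shows that the singleton-event inequalities of a discrete game define a convex outer set once the scale of the common shock is fixed. This paper asks how far the qualifications ``fixed'' and ``outer'' can be removed. With a normal common shock, I show that the log generalized likelihood is jointly concave in payoff and covariance parameters, up to an explicit term. In logit games, $O(\delta^{-1/2})$ convex sets then cover a whole interval of scales with tolerance $\delta$, and this rate is optimal. In entry games where profits fall with the number of entrants, I show that the \emph{sharp} identified set for one firm's payoff parameters is convex at each scale, for any number of rivals whose payoffs are otherwise unrestricted. It has a closed form under logit without a common shock. Sharp convexity does not extend to all games: it fails for a firm with three actions, and sharp bounds are NP-hard to approximate when two firms both have parametric payoffs.

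\medskip\noindent
\textbf{Keywords}: Discrete games, sharp identification, log-concavity, logit, convex program
\end{abstract}

\section{Introduction}

A discrete game with multiple equilibria typically identifies a set of parameters, and searching that set is expensive. \citet{koh} obtains a large saving by keeping one inequality for each action profile: the profile cannot be observed more often than it is an equilibrium. His main result, Theorem~2, shows that this equilibrium probability is log-concave in the payoff parameters $\gamma$ for each value of the common-shock parameter $\sigma$. The result has two limitations. It does not relate different values of $\sigma$, so the outer set consists of a continuum of convex slices, and a finite grid of slices may miss the true parameter. It also gives no guarantee about the information lost by dropping the other inequalities.

Ideally, convex programming would deliver the sharp identified set with $\sigma$ unknown. This paper attains that goal for one firm at a time in entry games, deals with unknown $\sigma$ in general finite games, and shows that the goal cannot be attained in full generality unless $\mathrm P=\mathrm{NP}$.

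Section~\ref{sec:model} sets out the model. In Section~\ref{sec:scale}, I strengthen the log-concavity theorem. If the common shock is $N(0,\Sigma)$ and $\LL$ is the probability that a given profile is an equilibrium, then
\[
\log\LL+\tfrac12\log\det\Sigma\quad\text{is jointly concave in }(\gamma,\Sigma).
\]
A companion result for logit games allows singular $\Sigma$. Together they replace the continuum of slices by $O(\delta^{-1/2})$ convex sets, which contain the whole outer set and violate no log inequality by more than $\delta$. The number of sets does not depend on the dimension of $\gamma$ or on the number of covariate cells. The exponent $1/2$ cannot be improved.

Section~\ref{sec:sharp} turns to sharpness. Consider a firm whose entry profit $v_n^\gamma(x)$ falls with the number $n\in\{0,\dots,K\}$ of rival outlets. Rivals' payoffs are subject only to shape restrictions. I show that the sharp identified set for $\gamma$ is convex at each $\sigma$, for any $K$ and any positive log-concave shock densities. With a logistic shock and $\sigma=0$, it is the set where, in every covariate cell,
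\begin{equation}\label{eq:logit}
\sum_{n\ge k}\bigl(\phi_{1n}e^{-v_n^\gamma(x)}-\phi_{0n}\bigr)\le0,
\qquad
\sum_{n\le k}\bigl(\phi_{0n}e^{v_n^\gamma(x)}-\phi_{1n}\bigr)\le0,
\qquad k=0,\dots,K.
\end{equation}
Here $\phi_{an}$ is the probability that the firm takes action $a$ and faces $n$ rival outlets. Against one binary rival, the singleton inequalities turn out to be sharp already. Against a rival with three actions they are not. The results on unknown $\sigma$ carry over to the sharp set.

Section~\ref{sec:limits} establishes the limits of this result. If both firms in a logit entry game have linear payoff indices, the sharp set can require exponentially many convex pieces, and approximating its bounds is NP-hard. If the firm of interest has three actions, its sharp set can be non-convex even when its rival is unrestricted.

\subsection{Related Literature}

The closest paper is \citet{koh}, whose framework I adopt and whose use of the theorem of \citet{prekopa} I follow. Singleton inequalities go back to \citet*{abj}. Sharp characterizations are due to \citet{gh} and \citet*{bmm}; see also \citet{bk} for entry games and \citet{ar} for ordered actions. These characterizations test a given parameter value. As \citet*{zcl} point out, such a test need not yield a set that can be searched efficiently. Theorem~\ref{thm:hard} shows that the difficulty is real in the simplest logit game.

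Theorem~\ref{thm:sharp} combines singleton inequalities with dominance bounds of the kind used by \citet{at}, \citet{kt}, and \citet{fy}. Its contribution is to show that this convex system exhausts the information about one firm's payoffs, and that many rivals can be reduced to one. Uniqueness of the number of entrants, which the reduction uses, is the familiar argument of \citet{br} and \citet{berry}. Studying one equation while leaving the rest of the system unspecified is in the spirit of \citet{chesher} and \citet{ag}. The inequalities \eqref{eq:logit} resemble the odds-based moments that \citet{dm} derive for a single agent with unobserved expectations, and the instrumental inequality of \citet{pearl}.

Joint concavity in space and time has been studied for diffusion equations; see \citet{borell}. Replacing a non-convex term by its chord is standard in global optimization \citep{fs,mf}. What makes that device effective here is that the non-convex term is explicit and involves only $\sigma$.

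\section{Model and Setup}\label{sec:model}

\subsection{Game and Data}

There are $I$ players with finite action sets, and $\mathcal Y$ is the set of action profiles. Covariates $x$ take values in a finite set $\mathcal X$. Players observe all shocks and play a pure-strategy Nash equilibrium. I write $G_\theta$ for the random set of equilibria at the parameter $\theta=(\gamma,\sigma)$. The econometrician knows the conditional choice probabilities $\phi(y\mid x)$.

\begin{assumption}[Affine payoffs and log-concave shocks]\label{as:affine}
Payoffs are
\[
u_i=v_i^\gamma(y,x)+\ell_i(y,x)^\top\zeta+r_i(y,x)^\top\varepsilon ,
\]
where $v_i^\gamma$ is affine in $\gamma$, the parameter space $\Gamma$ is convex, and $\ell_i,r_i$ are known. The shocks $\zeta\in\R^d$ and $\varepsilon$ and the covariates are mutually independent. The vector $\varepsilon$ has a known log-concave density, and $\sigma$ governs the law of $\zeta$.
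\end{assumption}

The components of $\varepsilon$ may be dependent, so $\varepsilon$ can include any log-concave common shock with a fixed loading. Throughout, $F(t)=1/(1+e^{-t})$.

\begin{example}[Two-firm entry]\label{ex:entry}
Firm $i\in\{1,2\}$ chooses $y_i\in\{0,1\}$ and earns $y_i(x^\top\beta_i+\Delta_iy_{-i}+\sigma\lambda+\varepsilon_i)$, with $\Delta_i\le0$. The shock $\lambda$ is standard normal, and $\varepsilon_1,\varepsilon_2$ are independent standard logistic.
\end{example}

\subsection{Sharp and Outer Sets}

The sharp identified set $\Theta^\sh$ consists of those $\theta$ at which some selection from $G_\theta$ generates $\phi$. The selection may be random and may depend on all shocks. For $A\subseteq\mathcal Y$, the generalized likelihood is $\LL_\theta(A\mid x)=\Pr(G_\theta\cap A\ne\emptyset\mid x)$.

\begin{theorem}[\citealp{gh}]\label{thm:gh}
$\theta\in\Theta^\sh$ if and only if $\phi(A\mid x)\le\LL_\theta(A\mid x)$ for all $A\subseteq\mathcal Y$ and $x\in\mathcal X$.
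\end{theorem}

The outer set $\Theta^*$ keeps only the singletons $A=\{y\}$. For a tolerance $\delta>0$, let $\Theta^\sh_\delta$ and $\Theta^*_\delta$ be the sets obtained by replacing $\phi$ with $e^{-\delta}\phi$ in the respective inequalities. They decrease to $\Theta^\sh$ and $\Theta^*$ as $\delta\downarrow0$.

\section{Outer Sets with Unknown Scale}\label{sec:scale}

\subsection{Joint Concavity}

\begin{assumption}[Normal common shock]\label{as:normal}
$\zeta=S\lambda$, where $\lambda$ is a standard normal vector and the matrix $S$ is unknown. Write $\Sigma=SS^\top$.
\end{assumption}

Let $\LL_\gamma(y\mid x,z)$ be the probability that $y$ is an equilibrium given $x$ and $\zeta=z$.

\begin{assumption}[Bounded log-slope]\label{as:slope}
There is $\kappa>0$ such that $\LL_\gamma(y\mid x,z)\le e^{\kappa|z-z'|}\LL_\gamma(y\mid x,z')$ for all $\gamma,y,x,z,z'$.
\end{assumption}

Logit games satisfy Assumption~\ref{as:slope}, since $\LL_\gamma(y\mid x,z)$ is then a product of single-agent choice probabilities. With unordered actions, the gradient in $z$ of each log probability is one loading minus an average of loadings, and is therefore bounded. With binary or ordered actions and composite shocks $\zeta+\varepsilon_i$, one can take $\kappa=I$, because the logistic log density has slope at most one in absolute value.

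\begin{theorem}[Joint concavity]\label{thm:joint}
Suppose Assumptions~\ref{as:affine} and~\ref{as:normal} hold, and fix $y$ and $x$.
\begin{enumerate}
\item[(i)] $\log\LL_\theta(y\mid x)+\frac12\log\det\Sigma$ is concave in $(\gamma,\Sigma)$ over positive definite $\Sigma$.
\item[(ii)] Under Assumption~\ref{as:slope}, $\log\LL_\theta(y\mid x)-\frac12\kappa^2\|S\|^2$ is concave in $(\gamma,S)$ over all $S$, where $\|\cdot\|$ is the Frobenius norm.
\end{enumerate}
Neither statement holds in general with a coefficient smaller than $\frac12$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:joint}.
\end{proof}

Fixing $\Sigma$ recovers the log-concavity in $\gamma$ proved by \citet{koh}. The correction terms do not depend on $\gamma$, $y$, or $x$. All singleton inequalities therefore depart from convexity through one known function of the common-shock parameter.

\subsection{A Finite Convex Cover}

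Now let $\zeta=\sigma\lambda$ be scalar, with $\sigma\in[0,\bar\sigma]$. For an interval $J=[\sigma_0,\sigma_1]$, define
\[
C_J=\bigl\{(\gamma,\sigma)\in\Gamma\times J:\ \phi(y\mid x)\le e^{b_J(\sigma)}\LL_{(\gamma,\sigma)}(y\mid x)\text{ for all }y,x\bigr\},
\]
where
\begin{equation}\label{eq:slack}
b_J(\sigma)=
\begin{cases}
\frac12\kappa^2(\sigma-\sigma_0)(\sigma_1-\sigma)&\text{if }\sigma_1\le1/\kappa,\\[1ex]
\log\dfrac{\sigma}{\sigma_0}-\dfrac{\sigma^2-\sigma_0^2}{\sigma_1^2-\sigma_0^2}\log\dfrac{\sigma_1}{\sigma_0}&\text{if }\sigma_0\ge1/\kappa.
\end{cases}
\end{equation}
The slack $b_J$ vanishes at both ends of $J$, so $C_J$ joins two exact slices of $\Theta^*$.

\begin{theorem}[Convex cover at the optimal rate]\label{thm:cover}
Suppose Assumptions~\ref{as:affine}--\ref{as:slope} hold.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there are sets $C_1,\dots,C_M$ of the form $C_J$, each convex in $(\gamma,\sigma)$ or in $(\gamma,\sigma^2)$, such that
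\begin{equation}\label{eq:cover}
\Theta^*\subseteq C_1\cup\dots\cup C_M\subseteq\Theta^*_\delta
\end{equation}
and $M\le2+\bigl(1+\max\{0,\log(\kappa\bar\sigma)\}\bigr)/(2\sqrt\delta)$.
\item[(ii)] For every $\bar\sigma>0$ there are a logit model with $\gamma\in\R^2$ and a constant $c>0$ with the following property. For all small $\delta$, any sets that satisfy \eqref{eq:cover} and have convex projections on $\gamma$ number at least $c/\sqrt\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:cover}.
\end{proof}

Maximizing a linear function of $\gamma$ over each $C_m$ gives a bound that is valid for every $\sigma\in[0,\bar\sigma]$. The proof of (i) does not require $\phi$ to sum to one, so lower confidence bounds can be used in its place. In the burger-chain model of \citet{koh}, $\kappa=3$ and $\bar\sigma=20$. At $\delta=0.01$, the construction covers the whole interval with $25$ convex sets; that paper examines $41$ grid points. Part (ii) implies that no reparametrization of $\sigma$ can, in general, make $\Theta^*$ a finite union of convex sets.

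\section{Convex Sharp Sets in Entry Games}\label{sec:sharp}

\subsection{Setup}

Firm 1 chooses $a\in\{0,1\}$ and faces $n\in\{0,\dots,K\}$ rival outlets. In this section, $\gamma$ denotes the payoff parameters of firm 1.

\begin{assumption}[The firm of interest]\label{as:firm}
Firm 1 earns $a(v_n^\gamma(x)+\xi)$, where $\xi=\sigma\lambda+\varepsilon_1$ and $\sigma\ge0$. Each $v_n^\gamma(x)$ is affine in $\gamma$, and $v_0^\gamma(x)\ge\dots\ge v_K^\gamma(x)$ on the convex set $\Gamma$. The scalars $\lambda$ and $\varepsilon_1$ have known, everywhere positive, log-concave densities, and $\lambda,\varepsilon_1,x$ are mutually independent.
\end{assumption}

\begin{assumption}[Rivals]\label{as:rivals}
One of the following cases holds.
\begin{enumerate}
\item[(a)] \emph{One chain.} A single rival chooses $n$ and earns $w(n,a,x)+nZ$, where $Z=\sigma\lambda+\varepsilon_2$. The shock $\varepsilon_2$ is independent of $(\lambda,\varepsilon_1,x)$ and has a known, everywhere positive, log-concave density. The increment $w(n,a,x)-w(n-1,a,x)$ is strictly decreasing in $n$ and nonincreasing in $a$. Otherwise $w$ is unrestricted.
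\item[(b)] \emph{Many firms.} Each of $K$ rivals enters or earns zero. Rival $j$ earns $\pi_j(a,n)$ as one of $n$ rival entrants. The random profits $\pi_j(a,n)$ are nonincreasing in $a$ and $n$ and almost surely nonzero, and $\varepsilon_1$ is independent of $(\pi,\lambda)$ given $x$. Otherwise the law of $\pi$ given $(\lambda,x)$ is unrestricted. In this case, set $Z=\lambda$.
\end{enumerate}
\end{assumption}

Case (a) is the ordered-action model of \citet{koh} with a saturated specification for the rival. Case (b) allows heterogeneous rivals with arbitrarily dependent shocks. Let $\Gamma^\sh(\sigma)$ be the set of $\gamma\in\Gamma$ for which some admissible rivals and some selection rule generate $\phi$. In case (b), this includes matching the identities of the entrants.

Fix a cell $x$ and suppress it. Let $Y_1$ be firm 1's action, $N$ the number of rival outlets, and $\phi_{an}=\Pr(Y_1=a,N=n)$. I assume that every $\phi_{an}$ is positive.

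\subsection{Sharp Characterization}

\begin{theorem}[Convexity of the sharp set]\label{thm:sharp}
Suppose Assumptions~\ref{as:firm} and~\ref{as:rivals} hold. Then $\gamma\in\Gamma$ belongs to $\Gamma^\sh(\sigma)$ if and only if, in every cell, there are real numbers $s_1,\dots,s_K$ and $t_1,\dots,t_K$ such that
\begin{align}
\phi_{0n}&\le\Pr(v_n^\gamma+\xi\le0,\ s_n<Z\le s_{n+1}),&&n=0,\dots,K,\label{eq:out}\\
\phi_{1n}&\le\Pr(v_n^\gamma+\xi\ge0,\ t_n<Z\le t_{n+1}),&&n=0,\dots,K,\label{eq:in}\\
\Pr(N\ge k)&\le\Pr(Z>s_k),\quad\Pr(N<k)\le\Pr(Z\le t_k),&&k=1,\dots,K,\label{eq:dom}
\end{align}
where $s_0=t_0=-\infty$ and $s_{K+1}=t_{K+1}=+\infty$. Every right-hand side is log-concave in $(\gamma,s,t)$. Hence $\Gamma^\sh(\sigma)$ is convex.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

In case (a), $s_k$ and $t_k$ can be read as the chain's thresholds for a $k$th outlet when firm 1 is out and in. Then \eqref{eq:out}--\eqref{eq:in} are singleton inequalities, and \eqref{eq:dom} are dominance bounds. A solution $(\gamma,s,t)$ need not itself generate the data. The proof keeps $\gamma$ and constructs new thresholds that do. The accompanying selection rule keeps firm 1 out whenever possible below a cutoff value of $Z$, and lets it in whenever possible above the cutoff.

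In case (b), the thresholds have no direct counterpart in the model. The proof shows that log-concavity orders the ways in which rivals can sort on $\lambda$. As a result, data generated by any admissible rivals can also be generated by identical rivals whose only shock is $\lambda$.

A sharp bound on a linear function of $\gamma$ is thus the value of one convex program, with $4K+2$ inequalities per cell. By comparison, case (b) has $2^{K+1}$ action profiles. If the researcher also parametrizes the rivals within Assumption~\ref{as:rivals}, the inequalities remain valid and can be added to the singleton inequalities.

\begin{corollary}[Closed form and singleton sharpness]\label{cor:logit}
Maintain the assumptions of Theorem~\ref{thm:sharp}.
\begin{enumerate}
\item[(i)] If $\varepsilon_1$ is standard logistic, then $\Gamma^\sh(0)$ is the set of $\gamma\in\Gamma$ satisfying \eqref{eq:logit} in every cell.
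\item[(ii)] In case (a) with $K=1$, for every $\sigma$, the projection on $\gamma$ of the fixed-$\sigma$ singleton outer set equals $\Gamma^\sh(\sigma)$.
\end{enumerate}
\end{corollary}

To let $\sigma$ vary, define the $\delta$-relaxation of the sharp set by multiplying each left-hand side in \eqref{eq:out}--\eqref{eq:dom} by $e^{-\delta}$.

\begin{corollary}[Sharp sets with unknown scale]\label{cor:scale}
Maintain the assumptions of Theorem~\ref{thm:sharp}, and let $\lambda$ be standard normal.
\begin{enumerate}
\item[(i)] With standard logistic idiosyncratic shocks, Theorem~\ref{thm:cover}(i) holds with $\kappa=2$ for the sharp set of $(\gamma,\sigma)$ and its $\delta$-relaxation, the sets $C_J$ being built from \eqref{eq:out}--\eqref{eq:dom}. The relaxations decrease to the sharp set as $\delta\downarrow0$.
\item[(ii)] In case (b), suppose $\xi=\sqrt\rho\,\lambda+\sqrt{1-\rho}\,\varepsilon_1$, where $\varepsilon_1$ is standard normal and $\rho\in[0,\bar\rho]$ is unknown, with $\bar\rho<1$. Then the sharp set for $\gamma$ is the single convex set obtained at $\rho=\bar\rho$.
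\end{enumerate}
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

\subsection{Illustration and Identifying Power}

\citet[Table~1]{koh} considers Example~\ref{ex:entry} with only an intercept, $\sigma=\beta_i=0$, $\Delta_i=-0.5$, and symmetric selection. A grid search gives similar sharp and singleton intervals. Corollary~\ref{cor:logit} shows that, under $\Delta_i\le0$, they coincide exactly. Indeed, \eqref{eq:logit} and $v_1\le v_0$ imply
\[
\log\frac{\phi_{10}+\phi_{11}}{\phi_{00}+\phi_{01}}\le v_0\le\log\frac{\phi_{10}}{\phi_{00}},
\qquad v_1\ge\log\frac{\phi_{11}}{\phi_{01}} .
\]
The first bound is attained with $v_1=v_0$, and the other two are attained together. Hence the intervals are $[-0.216,\,0.195]$ for $\beta_i$ and $[-0.951,\,0]$ for $\Delta_i$, to three decimals.

With $K=2$, the singleton inequalities lose information. Take case (a) with logistic shocks, $\sigma=0$, and
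\[
(\phi_{00},\phi_{01},\phi_{02})=\tfrac1{23}(1,4,1),\qquad(\phi_{10},\phi_{11},\phi_{12})=\tfrac1{23}(12,4,1).
\]
By \eqref{eq:logit}, the sharp lower bound on $v_2$ is zero, attained at $v=(\log12,0,0)$. The singleton inequalities also accept $v=(\log6,\log2,-\log2)$. To verify this, give the chain the best-response probabilities $\frac1{23}(7,12,4)$ when firm 1 is out and $\frac1{23}(14,6,3)$ when it is in.

\section{Limits of Convexity}\label{sec:limits}

Theorem~\ref{thm:sharp} parametrizes one firm, and that firm has two actions. Neither restriction can be dropped. First, consider the two-firm game
\begin{equation}\label{eq:hard}
u_i=y_i\bigl(x^\top\beta_i+(1-2y_{-i})\log6+\varepsilon_i\bigr),\qquad\beta_1,\beta_2\in\R^p,
\end{equation}
with independent standard logistic shocks. The competitive effects are known and there is no common shock. Let $(\phi_{00},\phi_{10},\phi_{01},\phi_{11})=\frac1{52}(1,25,25,1)$ in every cell. An instance is then a list of covariate values $\mathcal X\subseteq\{-1,0,1\}^p$.

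\begin{theorem}[Two parametric firms]\label{thm:hard}
There is an absolute constant $\delta_0>0$ such that the following hold in the game \eqref{eq:hard}.
\begin{enumerate}
\item[(i)] If $\mathcal X$ consists of the $p$ unit vectors, any family of convex sets whose union lies between $\Theta^\sh$ and $\Theta^\sh_{\delta_0}$ has at least $2^p$ members.
\item[(ii)] It is NP-hard to compute a number between the maxima of $\beta_{1,1}+\beta_{1,2}$ over $\Theta^\sh$ and over $\Theta^\sh_{\delta_0}$, even when both sets are known to be nonempty and compact.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

Next, reverse the roles in case (a), so that the chain is the firm of interest.

\begin{proposition}[Three actions]\label{prop:three}
Consider case (a) with $K=2$, $\sigma=0$, standard logistic shocks, one cell, and $v_0\ge v_1\ge v_2$ otherwise unrestricted. The sharp identified set for the chain's payoffs $w$ need not be convex.
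\end{proposition}

\begin{proof}
See Appendix~\ref{app:three}.
\end{proof}

\section{Conclusion}

Convex methods for discrete games reach beyond fixed-scale outer sets. An unknown normal common shock adds one explicit non-convex term, which can be handled at the optimal rate. In entry games, convex programming gives sharp bounds for a firm whose rivals are left unrestricted. When all firms are parametrized, any polynomial-time method must give up sharpness on some instances, unless $\mathrm P=\mathrm{NP}$.

Several questions remain. Theorem~\ref{thm:sharp} does not cover profits that depend on the identities of the rival entrants. Theorem~\ref{thm:joint} uses normality of the shock whose scale is unknown. Finally, the sharpness results concern population probabilities. The inequalities \eqref{eq:logit} are linear in $\phi$ and convex in $\gamma$, which makes them a natural starting point for inference.

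\part*{Appendix}
\appendix
\section{Proofs}

Log-concave functions may take the value zero. I use Pr\'ekopa's theorem in the following form: if $g(\eta,z)$ is jointly log-concave, then $\int g(\eta,z)\,dz$ is log-concave in $\eta$.

\subsection{Proof of Theorem~\ref{thm:joint}}\label{app:joint}

\begin{lemma}\label{lem:joint}
Let $f(\eta,z)\in[0,1]$ be jointly log-concave, and let $\lambda$ be a standard normal vector.
\begin{enumerate}
\item[(i)] $(\det\Sigma)^{1/2}\,\E f(\eta,\Sigma^{1/2}\lambda)$ is log-concave in $(\eta,\Sigma)$ over positive definite $\Sigma$.
\item[(ii)] Suppose $f(\eta,z)\le e^{\kappa|z-z'|}f(\eta,z')$ for all $\eta,z,z'$, and let $B$ be a convex Borel set. Then $e^{-\kappa^2\|S\|^2/2}\,\E[f(\eta,S\lambda)\ind\{(\eta,\lambda)\in B\}]$ is log-concave in $(\eta,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function equals $(2\pi)^{-d/2}\int f(\eta,z)\exp(-z^\top\Sigma^{-1}z/2)\,dz$. Since
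\[
z^\top\Sigma^{-1}z=\sup_h\,\bigl(2h^\top z-h^\top\Sigma h\bigr)
\]
is convex in $(z,\Sigma)$, the integrand is log-concave in $(\eta,\Sigma,z)$. Apply Pr\'ekopa's theorem.

(ii) It suffices to show that $\Psi=\log f(\eta,S\lambda)-\frac12|\lambda|^2-\frac12\kappa^2\|S\|^2$ is concave in $(\eta,S,\lambda)$, because Pr\'ekopa's theorem then applies to $e^\Psi\ind_B$. Take two points, indexed by $0$ and $1$, at which $\Psi$ is finite. Index their convex combination by $\alpha\in(0,1)$. Then
\[
S_\alpha\lambda_\alpha=(1-\alpha)S_0\lambda_0+\alpha S_1\lambda_1-\alpha(1-\alpha)(S_1-S_0)(\lambda_1-\lambda_0).
\]
The slope bound and log-concavity of $f$ give
\[
\frac{\Psi_\alpha-(1-\alpha)\Psi_0-\alpha\Psi_1}{\alpha(1-\alpha)}
\ge-\kappa\|S_1-S_0\|\,|\lambda_1-\lambda_0|+\tfrac12|\lambda_1-\lambda_0|^2+\tfrac12\kappa^2\|S_1-S_0\|^2\ge0.\qedhere
\]
\end{proof}

The profile $y$ is an equilibrium exactly when finitely many inequalities, each affine in $(\gamma,\zeta,\varepsilon)$, hold. As in \citet{koh}, integrating out $\varepsilon$ shows that $\LL_\gamma(y\mid x,z)$ is log-concave in $(\gamma,z)$. Lemma~\ref{lem:joint} now gives (i) and (ii).

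For the coefficient in (i), take the middle action of a one-player ordered logit model, and let $\tau=\sigma^2\to\infty$. Then $\sqrt\tau\,\LL$ tends to a positive constant. If $c<\frac12$, the function $\log\LL+c\log\tau$ tends to $-\infty$ at a logarithmic rate, which no concave function does. For (ii), take $\LL=\E F(\gamma+\sigma\lambda)$, for which $\kappa=1$. As $\gamma\to-\infty$, the function $\log\LL-\gamma-c\sigma^2$ converges to $(\frac12-c)\sigma^2$. This limit is not concave if $c<\frac12$. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

(i) In the first case of \eqref{eq:slack}, $b_J$ equals $-\kappa^2\sigma^2/2$ plus an affine function of $\sigma$. By Theorem~\ref{thm:joint}(ii), $C_J$ is convex in $(\gamma,\sigma)$. Also $0\le b_J\le\kappa^2(\sigma_1-\sigma_0)^2/8$ on $J$.

In the second case, $b_J$ equals $\frac12\log\sigma^2$ plus an affine function of $\sigma^2$. By Theorem~\ref{thm:joint}(i), $C_J$ is convex in $(\gamma,\sigma^2)$. Put $\alpha=(\sigma^2-\sigma_0^2)/(\sigma_1^2-\sigma_0^2)$ and $r=2\log(\sigma_1/\sigma_0)$, so that $2b_J=\log(1-\alpha+\alpha e^r)-\alpha r$. As a function of $r$, this expression and its derivative vanish at zero, and its second derivative lies in $[0,\frac14]$. Hence $0\le b_J\le\frac14\log^2(\sigma_1/\sigma_0)$.

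Divide $[0,\min\{\bar\sigma,1/\kappa\}]$ into $\lceil1/\sqrt{8\delta}\rceil$ intervals of equal length. If $\kappa\bar\sigma>1$, divide $[1/\kappa,\bar\sigma]$ into $\lceil\log(\kappa\bar\sigma)/(2\sqrt\delta)\rceil$ intervals with equal endpoint ratios. Then $0\le b_J\le\delta$ on every interval, which gives \eqref{eq:cover} and the bound on $M$.

(ii) Take one player with two actions and two cells. In cell $j$, the model's entry probability is $H(\gamma_j,\tau)=\E F(\gamma_j+\sqrt\tau\lambda)$, where $\tau=\sigma^2$. The observed entry probabilities satisfy $\frac12<p_1<p_2<1$. The function $H$ is smooth on $\R\times[0,\bar\sigma^2]$, with positive derivative in its first argument. Let $g_j(\tau)>0$ solve $H(g_j(\tau),\tau)=p_j$. The projection of $\Theta^*$ on $\gamma$ is the curve $(g_1(\tau),g_2(\tau))$.

Let $m_j=2p_j-1$. At $g_j(0)$, the ratios of $F''$, $F'''$, and $F''''$ to $F'$ are $-m_j$, $(3m_j^2-1)/2$, and $-m_j(3m_j^2-2)$. Substituting into $H=F+\tau F''/2+\tau^2F''''/8+O(\tau^3)$ yields
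\[
g_j'(0)=m_j/2,\qquad g_j''(0)=-m_j(1-m_j^2)/4 .
\]
For $g,\sigma>0$ we have $\E[\lambda F'(g+\sigma\lambda)]<0$, since $F'$ is even and strictly decreasing on $\R_+$. Thus $g_j'>0$ throughout, and the curve is the graph of a smooth function $\gamma_2=\psi(\gamma_1)$ on a compact interval. At $\tau=0$,
\[
g_1'g_2''-g_2'g_1''=m_1m_2(m_2^2-m_1^2)/8>0 .
\]
So $\psi''\ge c_0>0$ on some nondegenerate interval $J_0$.

A point of $\Theta^*_\delta$ satisfies $|H(\gamma_j,\tau)-p_j|\le\delta$. Hence $|\gamma_j-g_j(\tau)|=O(\delta)$ uniformly in $\tau$. For small $\delta$, it follows that $|\gamma_2-\psi(\gamma_1)|\le c_1\delta$ whenever $\gamma_1\in J_0$, with $c_1$ a constant. Two graph points over $J_0$ at horizontal distance $h$ have a midpoint at least $c_0h^2/8$ above the graph. They can lie in the same convex projection only if $h\le\sqrt{8c_1\delta/c_0}$. Covering the graph over $J_0$ therefore takes at least $c/\sqrt\delta$ sets. \qed

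\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Each event on the right of \eqref{eq:out}--\eqref{eq:dom} is defined by inequalities that are affine in $(\gamma,s,t)$ and the shocks. Log-concavity follows from Pr\'ekopa's theorem, and a projection of a convex set is convex. It remains to prove the characterization.

Rivals and selection rules are unrestricted across cells, so fix one cell and write $v_n=v_n^\gamma(x)$. In both cases $(\xi,Z)$ has a positive density on $\R^2$. Define $-\infty=q_0<q_1<\dots<q_{K+1}=+\infty$ by $\Pr(Z\le q_k)=\sum_{n<k}(\phi_{0n}+\phi_{1n})$. Then \eqref{eq:dom} is equivalent to $s_k\le q_k\le t_k$.

\paragraph{Step 1: necessity in case (a).}
Set $s_k=w(k-1,0)-w(k,0)$ and $t_k=w(k-1,1)-w(k,1)$. Both sequences are strictly increasing, and $s_k\le t_k$. Almost surely, the chain's best responses to $a=0$ and $a=1$ are $N_0=\#\{k:s_k<Z\}$ and $N_1=\#\{k:t_k<Z\}$, where $k$ ranges over $1,\dots,K$. Optimality for both players gives \eqref{eq:out} and \eqref{eq:in}. Since $N_1\le N\le N_0$, we also obtain \eqref{eq:dom}.

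\paragraph{Step 2: necessity in case (b).}
Let $N_a$ be the largest $n$ such that at least $n$ rivals have $\pi_j(a,n)>0$, or zero if there is no such $n$. Then $N_1\le N_0$. Consider an equilibrium in which firm 1 plays $a$ and $n$ rivals enter. The entrants are profitable, so $N_a\ge n$. Any rival with $\pi_j(a,n')>0$ for some $n'>n$ has $\pi_j(a,n+1)>0$, and must be among the $n$ entrants. So $N_a=n$. It follows that $N=N_{Y_1}$ and $N_1\le N\le N_0$.

Let $c_n(z)=\Pr(v_n+\sigma z+\varepsilon_1\ge0)>0$. Because $\varepsilon_1$ is independent of $(N_1,\lambda)$,
\begin{equation}\label{eq:sort}
\phi_{1n}\le\E\bigl[c_n(\lambda)\ind\{N_1=n\}\bigr].
\end{equation}
Each $c_n$ is nondecreasing. Each ratio $c_n/c_{n-1}$ is also nondecreasing, since $r\mapsto\log\Pr(r+\varepsilon_1\ge0)$ is concave and $v_n\le v_{n-1}$.

I construct $t_K,\dots,t_1$ by downward induction from $t_{K+1}=+\infty$. Fix $k\in\{0,\dots,K\}$. Suppose that $t_{k+1}<\dots<t_{K+1}$ have been chosen with $t_n\ge q_n$ and with equality in \eqref{eq:in} for $k<n\le K$. Define
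\[
\mu_k=1,\qquad\mu_n=\mu_{n-1}\frac{c_{n-1}(t_n)}{c_n(t_n)}\quad(k<n\le K).
\]
Let $\nu=c_k(q_k)$ if $k\ge1$, and $\nu=0$ if $k=0$. Consider the list of functions $\nu,\ \mu_kc_k,\ \dots,\ \mu_Kc_K$. Each lies weakly below its predecessor to the left of a crossing point, and weakly above it to the right. The crossing points are, in order, $q_k<t_{k+1}<\dots<t_K$. The pointwise maximum $g$ of the list therefore equals $\nu$ on $(-\infty,q_k]$, equals $c_k$ on $(q_k,t_{k+1}]$, and equals $\mu_nc_n$ on $(t_n,t_{n+1}]$ for $n>k$. By \eqref{eq:sort} and the induction hypothesis,
\begin{align*}
\nu\Pr(N_1<k)+\sum_{n\ge k}\mu_n\phi_{1n}
&\le\E g(\lambda)\\
&=\nu\Pr(\lambda\le q_k)+\E\bigl[c_k(\lambda)\ind\{q_k<\lambda\le t_{k+1}\}\bigr]+\sum_{n>k}\mu_n\phi_{1n}.
\end{align*}
Since $\Pr(N_1<k)\ge\Pr(N<k)=\Pr(\lambda\le q_k)$, this implies
\[
\phi_{1k}\le\E\bigl[c_k(\lambda)\ind\{q_k<\lambda\le t_{k+1}\}\bigr].
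\]
For $k\ge1$, continuity gives $t_k\in[q_k,t_{k+1})$ at which \eqref{eq:in} holds with equality for $n=k$. For $k=0$, the last display is \eqref{eq:in} itself.

To obtain $s$, apply the same argument with $\lambda$, $\varepsilon_1$, $v_n$, $N$, $N_1$, and $\phi_{1n}$ replaced by $-\lambda$, $-\varepsilon_1$, $-v_{K-n}$, $K-N$, $K-N_0$, and $\phi_{0,K-n}$. If $t'$ denotes the resulting thresholds, then $s_k=-t'_{K+1-k}$ satisfies \eqref{eq:out} and $s_k\le q_k$.

\paragraph{Step 3: construction of firm 1's action.}
Conversely, suppose that $(s,t)$ satisfies \eqref{eq:out}--\eqref{eq:dom}. Starting from $s_0^*=-\infty$, choose $s_1^*,\dots,s_{K+1}^*$ successively so that
\[
O_n=\{v_n+\xi\le0,\ s_n^*<Z\le s_{n+1}^*\}\quad\text{has probability }\phi_{0n}.
\]
By \eqref{eq:out} and induction, this is possible with $s_n^*\le s_n$. Starting from $t_{K+1}^*=+\infty$, likewise choose $t_K^*,\dots,t_0^*$, with $t_n^*\ge t_n$, so that
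\[
E_n=\{v_n+\xi\ge0,\ t_n^*<Z\le t_{n+1}^*\}\quad\text{has probability }\phi_{1n}.
\]
The endpoints $s_{K+1}^*$ and $t_0^*$ may be infinite. For $1\le k\le K$, we have $s_k^*\le q_k\le t_k^*$.

Let $O=\bigcup_nO_n$ and $E=\bigcup_nE_n$. Then $O\subseteq\{Z\le s_{K+1}^*\}$, $E\subseteq\{Z>t_0^*\}$, and $\Pr(O)+\Pr(E)=1$. Hence $t_0^*\le s_{K+1}^*$. For $z\in[t_0^*,s_{K+1}^*]$, define
\[
D_z=(O^c\cap\{Z\le z\})\cup(E\cap\{Z>z\}).
\]
At $z=t_0^*$ we have $D_z\supseteq E$, and at $z=s_{K+1}^*$ we have $D_z\subseteq O^c$. Since $\Pr(O^c)=\Pr(E)$ and $\Pr(D_z)$ is continuous on the extended real line, some $z^*\in[t_0^*,s_{K+1}^*]$ satisfies $\Pr(D_{z^*})=\sum_n\phi_{1n}$. Let $Y_1$ be the indicator of $D_{z^*}$.

\paragraph{Step 4: construction of the rivals' thresholds.}
Because $t_0^*\le z^*\le s_{K+1}^*$, the action $Y_1$ is determined, given $Z$, by a finite cutoff for $\xi$. Thus $z\mapsto\Pr(Y_1=a,Z\le z)$ is continuous and strictly increasing for each $a$. For $k=1,\dots,K$, define real numbers $\tilde s_k,\tilde t_k$ by
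\begin{equation}\label{eq:tilde}
\Pr(Y_1=0,Z\le\tilde s_k)=\sum_{n<k}\phi_{0n},\qquad
\Pr(Y_1=1,Z\le\tilde t_k)=\sum_{n<k}\phi_{1n}.
\end{equation}
Both sequences are strictly increasing. Let $N_0=\#\{k:\tilde s_k<Z\}$ and $N_1=\#\{k:\tilde t_k<Z\}$. By \eqref{eq:tilde} and the choice of $z^*$, the pair $(Y_1,N_{Y_1})$ has distribution $(\phi_{an})$.

On $\{Z\le z^*\}$, the event $\{Y_1=0\}$ coincides with $O$. On $\{Z>z^*\}$, the event $\{Y_1=1\}$ coincides with $E$. Also $\Pr(Y_1=1,Z>\tilde t_k)=\sum_{n\ge k}\phi_{1n}$. Comparing the defining equations gives
\begin{equation}\label{eq:agree}
\tilde s_k=s_k^*\ \text{ if either is at most }z^*,\qquad
\tilde t_k=t_k^*\ \text{ if either is at least }z^*.
\end{equation}
I claim that $\tilde s_k\le q_k\le\tilde t_k$. The two right-hand sides in \eqref{eq:tilde} sum to $\Pr(Z\le q_k)$, so $\tilde s_k\le q_k$ holds if and only if $q_k\le\tilde t_k$. If $q_k\le z^*$, then \eqref{eq:agree} gives $\tilde s_k=s_k^*\le q_k$. If $q_k>z^*$, it gives $\tilde t_k=t_k^*\ge q_k$. This proves the claim. Hence $N_1\le N_0$ and $v_{N_0}\le v_{N_1}$.

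\paragraph{Step 5: equilibrium.}
By \eqref{eq:agree},
\[
Y_1=\ind\{v_{N_0}+\xi>0\}\ \text{ on }\{Z\le z^*\},\qquad
Y_1=\ind\{v_{N_1}+\xi\ge0\}\ \text{ on }\{Z>z^*\}.
\]
On both events, $Y_1=1$ implies $v_{N_1}+\xi\ge0$, and $Y_1=0$ implies $v_{N_0}+\xi\le0$. So $Y_1$ is a best response to $N_{Y_1}$.

In case (a), set $w(n,0)=-\sum_{k=1}^n\tilde s_k$ and $w(n,1)=-\sum_{k=1}^n\tilde t_k$. These payoffs are admissible, and $N_a$ is a best response to $a$. In case (b), set $\pi_j(0,n)=\lambda-\tilde s_n$ and $\pi_j(1,n)=\lambda-\tilde t_n$ for all $j$. These payoffs are admissible, and any set of $N_a$ entrants is an equilibrium among the rivals given $a$. Draw that set from its observed distribution conditional on firm 1's action and the number of rival entrants. In each case the resulting equilibrium selection generates $\phi$. \qed

\subsection{Proofs of Corollaries~\ref{cor:logit} and~\ref{cor:scale}}\label{app:cor}

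\paragraph{Corollary~\ref{cor:logit}.}
(i) At $\sigma=0$, the variables $\xi$ and $Z$ are independent, so \eqref{eq:in} reads $\Pr(t_n<Z\le t_{n+1})\ge\phi_{1n}(1+e^{-v_n})$. Summing over $n\ge k$ and using $t_k\ge q_k$ gives
\[
\sum_{n\ge k}\phi_{1n}(1+e^{-v_n})\le\Pr(N\ge k),\qquad k=0,\dots,K.
\]
This is the first family in \eqref{eq:logit}. Conversely, if it holds, choose $t_k$ for $k\ge1$ so that $\Pr(Z>t_k)$ equals the left-hand side. Then $t_k\ge q_k$ and \eqref{eq:in} holds, with the case $n=0$ supplied by $k=0$. The argument for $s$ and the second family is symmetric.

(ii) The singleton outer set is given by \eqref{eq:out}, \eqref{eq:in}, and the shape restriction $s_1\le t_1$. Adding the two inequalities for $n=1$ gives $\Pr(N=1)\le\Pr(Z>s_1)$. Adding those for $n=0$ gives $\Pr(N=0)\le\Pr(Z\le t_1)$. So \eqref{eq:dom} holds. Conversely, \eqref{eq:dom} implies $s_1\le t_1$. \qed

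\paragraph{Corollary~\ref{cor:scale}.}
(i) Let $\eta$ collect $\gamma$ and all thresholds. In case (a), each right-hand side in \eqref{eq:out}--\eqref{eq:dom} has the form $\E f(\eta,\sigma\lambda)$, where $f$ is a product of at most two logistic interval probabilities. Both parts of Lemma~\ref{lem:joint} apply, with $\kappa=2$. In case (b), part (ii) of the lemma applies with $B$ encoding the interval restriction on $\lambda$. For $\sigma>0$, part (i) applies after multiplying the thresholds by $\sigma$, which does not change the feasible values of $(\gamma,\sigma)$. Now repeat the proof of Theorem~\ref{thm:cover}(i) and project out the thresholds.

If $(\gamma,\sigma)$ lies in every relaxation, take a subsequence of the thresholds that converges in $[-\infty,\infty]$ as $\delta\downarrow0$. By continuity, the limit satisfies \eqref{eq:out}--\eqref{eq:dom}. It is finite because every $\phi_{an}$ is positive.

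(ii) Suppose that $\gamma$ generates $\phi$ at some $\rho<\bar\rho$. On an enlarged probability space, write $\sqrt{1-\rho}\,\varepsilon_1=\sqrt{\bar\rho-\rho}\,\varepsilon'+\sqrt{1-\bar\rho}\,\varepsilon''$, where $\varepsilon',\varepsilon''$ are independent standard normals, independent of $(\pi,\lambda,x)$. Put $\lambda'=(\sqrt\rho\,\lambda+\sqrt{\bar\rho-\rho}\,\varepsilon')/\sqrt{\bar\rho}$. Then $\xi=\sqrt{\bar\rho}\,\lambda'+\sqrt{1-\bar\rho}\,\varepsilon''$, and $\varepsilon''$ is independent of $(\pi,\lambda',x)$. The same payoffs and outcomes are therefore admissible at $\bar\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Consider one cell, and let $o_i=\exp(x^\top\beta_i)$. An equilibrium always exists, and almost surely only $(1,0)$ and $(0,1)$ can be equilibria together. By Theorem~\ref{thm:gh}, the data are feasible exactly when $\LL(0,0)=\LL(1,1)=1/52$ and $\LL(1,0),\LL(0,1)\ge25/52$. The equalities read
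\[
(1+6o_1)(1+6o_2)=52=(1+6/o_1)(1+6/o_2).
\]
They give $o_1o_2=1$ and $o_1+o_2=5/2$. At either solution, $\LL(1,0)$ and $\LL(0,1)$ take the values $(12/13)^2$ and $(3/4)^2$ in some order, and both exceed $25/52$. Thus the cell requires exactly
\[
(x^\top\beta_1,x^\top\beta_2)=\pm(h,-h),\qquad h=\log2 .
\]
The $\delta$-relaxed sets of index pairs are closed, and they are bounded because of the inequalities for $(0,0)$ and $(1,1)$. They decrease to these two points. Fix $\delta_0>0$ such that every index pair allowed at $\delta_0$ lies within $h/5$ of one of the points in each coordinate.

(i) The sharp set is $\{(h\chi,-h\chi):\chi\in\{-1,1\}^p\}$. The midpoint of two distinct members has some $\beta_{1,j}=0$, so it lies outside $\Theta^\sh_{\delta_0}$. Each convex set therefore contains at most one member.

(ii) Let $\mathcal X$ consist of the unit vectors and some vectors with exactly three nonzero entries. For a vector $x$ of the second kind, $x^\top\chi\in\{-1,1\}$ means that three signed coordinates of $\chi$ are not all equal (NAE). Hence $\Theta^\sh$ consists of the points $(h\chi,-h\chi)$ for which $\chi$ satisfies a prescribed list of NAE clauses. Moreover, at any point of $\Theta^\sh_{\delta_0}$, the sign vector of $\beta_1$ satisfies every clause. Otherwise some cell would have $|x^\top\beta_1|\ge12h/5>6h/5$.

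Deciding whether a 3-uniform hypergraph has a two-coloring with no monochromatic edge is NP-complete \citep{lovasz}. Given such a hypergraph, introduce a variable for each vertex and two further variables $\chi_1,\chi_2$. For each edge $\{i,j,k\}$ and each sign $\varsigma\in\{-1,1\}$, add two new variables $\omega,\omega'$ and the clauses
\[
\mathrm{NAE}(\chi_i,\chi_j,\omega),\qquad
\mathrm{NAE}(-\omega,\chi_k,\omega'),\qquad
\mathrm{NAE}(-\omega',\varsigma\chi_1,\varsigma\chi_2).
\]
These can be satisfied by a choice of $(\omega,\omega')$ exactly when $\chi_i,\chi_j,\chi_k,\varsigma\chi_1,\varsigma\chi_2$ are not all equal. Solutions with $\chi_1\ne\chi_2$ therefore always exist. Since both signs $\varsigma$ are used, a solution with $\chi_1=\chi_2$ exists if and only if the hypergraph is two-colorable, in which case the common value can be $1$.

If the hypergraph is two-colorable, the maximum of $\beta_{1,1}+\beta_{1,2}$ over $\Theta^\sh$ is $2h$. If it is not, the maximum over $\Theta^\sh_{\delta_0}$ is at most $2h/5$. Any number between the two maxima decides the instance, and the construction has polynomial size. \qed

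\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}

Let $(\phi_{00},\phi_{01},\phi_{02})=\frac1{12}(1,1,4)$ and $(\phi_{10},\phi_{11},\phi_{12})=\frac1{12}(3,2,1)$. Describe the chain by its thresholds $(s,t)$, which are linear in $w$. Two points of the sharp set are
\[
P:\ F(s)=(\tfrac16,\tfrac13),\ F(t)=(\tfrac12,\tfrac56);
\qquad
Q:\ F(s)=F(t)=(\tfrac13,\tfrac7{12}).
\]
The point $P$ generates $\phi$ with $v=(0,0,0)$, and $Q$ does so with $F(v)=(\frac34,\frac23,\frac15)$.

Consider any point of the sharp set with $s_1<t_1<s_2$. When $Z\le t_1$, the chain opens an outlet only if $Z>s_1$ and firm 1 stays out against one outlet. When $Z>t_1$, it always opens at least one. Hence
\[
F(t_1)-\tfrac13\le(1-F(v_1))\bigl(F(t_1)-F(s_1)\bigr).
\]
When $t_1<Z\le s_2$, the chain opens exactly one outlet whatever firm 1 does. Hence $(1-F(v_1))(F(s_2)-F(t_1))\le\phi_{01}=\frac1{12}$. Together these give
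\[
\frac{F(t_1)-1/3}{F(t_1)-F(s_1)}\le\frac{1/12}{F(s_2)-F(t_1)} .
\]
Now approach $Q$ along the segment from $P$ in $(s,t)$-space. Near $Q$ we have $s_1<t_1<s_2$. The left-hand side tends to $\log2/\log5$, and the right-hand side tends to $1/3$. Since $2^3>5$, the inequality fails near $Q$, so the segment leaves the sharp set. \qed

\end{document}
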